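\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage[T1]{fontenc}
\newcommand{\as}{\alpha_s}
\newcommand{\kt}{k_\perp}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\re}{\operatorname{Re}}

\title{Higgs boson pair production merged to one jet at NLO: the top mass in the virtual correction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{Merging Higgs boson pair production to one jet at next-to-leading order requires two-loop five-point amplitudes that are not known for a finite top quark mass. The existing NNLO event generators replace them by a rescaled heavy-top result. We derive a closed formula for this virtual correction, built from one-loop amplitudes and the known two-loop $gg\to hh$ form factors. After symmetrisation in the azimuth of the jet, it is exact in the top mass up to terms of relative order $\kt^2$, where $\kt$ is the jet transverse momentum. In the $gg$ and $qg$ channels it contains the exact double logarithms at every power of $\kt$, including those due to radiation from the top loop. In the heavy-top limit it is exact for all $\kt$. We show that the rescaling in current use is wrong at leading power in $\kt$, and that it leaves an uncancelled logarithm of the merging scale $Q$, whose coefficient we compute. With the new formula, the dependence on $Q$ caused by the approximation falls like $Q^2\ln^2Q$. All results are analytic.}

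\begin{document}
\maketitle
\flushbottom

\section{Introduction}

\subsection{Context and earlier simulations}

The mass of the Higgs boson fixes only the quadratic term of the scalar potential. The cubic term, whose ratio to the Standard Model value we call $\kappa_\lambda$, is measured most directly in Higgs boson pair production. At the LHC this process is dominated by gluon fusion through a top quark loop, and the pair usually recoils against QCD radiation. The efficiency of an experimental selection therefore depends on how well that radiation is described.

Maierh\"ofer and Papaefstathiou~\cite{MP} merged the exact leading-order matrix elements for $hh$ and $hh+$jet with a parton shower (see also Ref.~\cite{LYZ}). They found that merging stabilises the efficiencies of cuts on the transverse momentum $p_\perp^{hh}$ of the pair and on the separation $\Delta R(h,h)$. The inclusive process has since been computed at next-to-leading order (NLO) with exact top mass dependence~\cite{Borowka,Baglio}, and combined with resummation~\cite{FP} and with showers~\cite{Heinrich,JK}. The most accurate simulations are now the NNLO generators of Refs.~\cite{Geneva,Minnlo}, which treat the top mass as in the fixed-order calculation of Ref.~\cite{Grazzini}. Differential N$^3$LO results exist in the heavy-top limit~\cite{N3LO}. Ref.~\cite{Review} reviews the subject.

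\subsection{The one-jet sample at higher orders}

An NNLO generator contains a one-jet sample at NLO. Its Born term $B_1$ and its real correction are known exactly. Its two-loop virtual correction $V_1$ is not, although locally finite integrands have been constructed~\cite{Venkata} and its inclusive contribution has been expanded for large $m_t$~\cite{DHMS}. Refs.~\cite{Grazzini,Geneva,Minnlo} all use the `FT approximation', which goes back to Ref.~\cite{MVZ}:
\begin{equation}\label{eq:FT}
V_1^{\FT}=B_1\,\frac{V_1^\infty}{B_1^\infty}\;.
\end{equation}
The superscript $\infty$ denotes the limit $m_t\to\infty$.

We replace Eq.~\eqref{eq:FT} by the expression $\hat V_1$ of Eq.~\eqref{eq:main}. Let $\kt$ be the transverse momentum of the extra parton, and let $L$ stand for a large logarithm. At small $\kt$, and after symmetrisation in the azimuth, we show that
\begin{equation}\label{eq:summary}
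V_1\sim\frac{L^2}{\kt^2}\;,\qquad
V_1-V_1^{\FT}\sim\frac1{\kt^2}\;,\qquad
V_1-\hat V_1=\mathcal O(L)\;.
\end{equation}
No expansion in the ratio of $m_h$, or of the mass of the pair, to $m_t$ is made. Two powers of $\kt$ are thus gained in the region where the samples are joined.

Our tools are the infrared pole formula~\cite{Catani}, the one-loop splitting amplitudes~\cite{BDKS,KU,CdFR}, the expansion by regions~\cite{BS} and quadruple cuts~\cite{BCF}. The idea of approximating an unknown two-loop amplitude through a factorisation limit has been used for $t\bar tH$ production~\cite{ttH}. Soft factorisation has been applied to $hh$ production with finite $m_t$ in Refs.~\cite{dFM,DelDuca}.

Section~\ref{sec:me} derives the properties of the matrix elements that we need. Section~\ref{sec:merging} gives the formula, bounds its error and examines the dependence on the merging scale. Cut efficiencies are discussed in Section~\ref{sec:pheno}, and Section~\ref{sec:concl} concludes.

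\section{Matrix elements}\label{sec:me}

We take $n_f$ massless flavours without Yukawa couplings, and decouple the top quark from $\as$. Virtual corrections are finite remainders, with the infrared poles minimally subtracted, and include their factor of $\as$. With at most three partons the subtraction is proportional to the identity in colour space.

The two-loop diagrams fall into two classes. In class $d$ (`double triangle') the Higgs bosons couple to different top loops. These diagrams are products of one-loop vertices, so they can be evaluated exactly by one-loop methods. Class $c$ contains all other diagrams. The two classes carry different powers of the number of heavy flavours with a Yukawa coupling, so each is gauge invariant and factorises separately.

\subsection{Zero-jet matrix elements}

Let $M$ be the mass of the pair, $t_0$ and $u_0$ the momentum transfers in $gg\to hh$, and $p_T\,\mathbf n$ the transverse momentum of one Higgs boson, with $\mathbf n^2=1$. For transverse gluon polarisations $i,j$ and colours $a,b$, the one-loop amplitude is
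\begin{equation}\label{eq:born}
\frac{\as M^2}{6\pi v^2}\,\delta^{ab}\left[F\,\delta^{ij}+G\,(2n^in^j-\delta^{ij})\right].
\end{equation}
The two-loop corrections $F'$ and $G'$ are known with full top mass dependence~\cite{Borowka,ggxy}. We define
\begin{align}
B_0&=\mathcal N\,(|F|^2+|G|^2)\;,&V_0&=2\mathcal N\re(F^*F'+G^*G')\;,\nonumber\\
\tilde B_0&=2\mathcal N\re(F^*G)\;,&\tilde V_0&=2\mathcal N\re(F^*G'+G^*F')\;,
\end{align}
where $\mathcal N$ collects the prefactor and the spin and colour averages. The tensor in Eq.~\eqref{eq:born} has eigenvalues $F\pm G$. If one gluon is linearly polarised at an angle $\phi$ to $\mathbf n$, the squared amplitude is therefore
\begin{equation}\label{eq:pol}
B_0+V_0+(\tilde B_0+\tilde V_0)\cos2\phi\;.
\end{equation}

For a heavy top quark~\cite{GvdB,DGG},
\begin{equation}\label{eq:lme}
F\to f\equiv\frac{3\kappa_\lambda m_h^2}{M^2-m_h^2}-1\;,\qquad
G=\frac{11\,p_T^2}{60\,m_t^2}+\mathcal O(m_t^{-4})\;.
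\end{equation}
In this limit, gluon exchange in the $t_0$ channel between two $ggh$ vertices gives
\[
-\Big(\frac{\as}{3\pi v}\Big)^2\frac{\delta^{ab}}{4t_0}\left[(t_0-m_h^2)^2\delta^{ij}+2M^2p_T^2\,n^in^j\right].
\]
Adding the $u_0$ channel and using $t_0u_0-m_h^4=M^2p_T^2$, one recovers the result of Ref.~\cite{DDS} in our conventions,
\begin{equation}\label{eq:dt}
F'_{d,\infty}=\frac{\as}{3\pi}\;,\qquad
G'_{d,\infty}=\frac{\as}{6\pi}\,\frac{p_T^2\,(M^2-2m_h^2)}{t_0u_0}\;.
\end{equation}
Thus $G'$ survives the heavy-top limit, although $G$ does not.

\subsection{One-jet matrix elements}\label{sec:regions}

Partons 1 and 2 are incoming, with momenta $p_1$ and $p_2$ along the plus and minus light-cone directions. Parton 3 is outgoing, with momentum $k$ and rapidity $y$. We set
\begin{equation}
s=2p_1\!\cdot p_2\;,\quad t=-2p_1\!\cdot k\;,\quad u=-2p_2\!\cdot k\;,\quad
z=\frac{M^2}{s}\;,\quad \kt^2=k^+k^-=\frac{tu}{s}\;,
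\end{equation}
and $L_t=\ln(-t/s)$, $L_u=\ln(-u/s)$, $L=1+|L_t|+|L_u|$. In the $qg$ channel parton 1 is the quark or antiquark. The $gq$ channel follows by symmetry.

Let $Y$ be the rapidity of the pair, and $\theta,\phi$ the Collins--Soper angles~\cite{CS} of one Higgs boson. Zero-jet quantities are evaluated at $\Phi_0=(M,Y,\theta)$. At fixed $\Phi_0$ all momenta are analytic in the components of $k$, and reversing $\mathbf k_\perp$ amounts to $\phi\to\phi+\pi$. If the Born cross section is written as $d\Phi_0\,f_gf_g\,B_0$, the one-parton contribution is
\begin{equation}\label{eq:ps}
d\Phi_0\,\frac{d\kt^2\,dy\,d\phi}{32\pi^3}\;z\,f_af_b\,(B_1+V_1)\;,
\end{equation}
and the arguments of the parton densities do not depend on $\phi$. Here $B_1=\overline\sum|A|^2$ and $V_1=2\re\overline\sum A^*R$. The one-loop amplitude $A$ is known numerically~\cite{MP} and analytically~\cite{CDE}, and $R$ is the two-loop remainder.

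We also need the ratios $K_0$ and $K_1$ of the virtual correction to the Born term for \emph{single} Higgs boson production with zero and one jet. They are taken in the heavy-top limit, for a boson of mass $M$, and include the correction to the Wilson coefficient. Both are known in closed form~\cite{Schmidt}. At this order the one- and two-Higgs vertices have the same Wilson coefficient~\cite{DDS}, so
\begin{equation}\label{eq:K}
V_0^{c,\infty}=K_0B_0^\infty\;,\qquad V_1^{c,\infty}=K_1B_1^\infty\;.
\end{equation}

Now let $k\to0$ at fixed $\Phi_0$.\footnote{Pointwise statements refer to kinematics away from the $t\bar t$ thresholds. When an expansion is integrated, its threshold singularities are read as distributions in $z$ and $M$.} The top propagators remain hard, so at most one loop momentum can be soft or collinear. The regions are then those of a massless one-loop amplitude~\cite{LNS,CES}: hard, collinear to $p_1$, collinear to $p_2$, and soft. In $4-2\epsilon$ dimensions the two-loop amplitude before infrared subtraction has the form
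\begin{equation}\label{eq:regions}
H+(-t)^{-\epsilon}C_1+(-u)^{-\epsilon}C_2+(tu/s)^{-\epsilon}S\;,
\end{equation}
and each coefficient has at most a double pole in $\epsilon$.

The hard region is a Taylor series in $k$, apart from the tree propagators $1/t$ and $1/u$. In a collinear region the expanded denominators depend on $k$ only through $t$, or only through $u$. In the soft region the dependence of each integral is fixed by its separate homogeneity in $p_1$, $p_2$ and $k$. All numerators are polynomial in $k$. Apart from logarithms, the spin-summed interference with $A$ thus consists of integer powers of $k^\pm$ times polynomials in $\mathbf k_\perp$. Decomposing these polynomials into harmonics, we see that every term in the expansion of $V_1$ has the form
\begin{equation}\label{eq:monomial}
(k^-)^{n_1/2}(k^+)^{n_2/2}\cos l\phi\;\times\;\text{polynomial of degree $\le2$ in $L_t,L_u$}\;,
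\qquad n_1\equiv n_2\equiv l\pmod 2\;.
\end{equation}

For $t\to0$ at fixed $z$ only a hard and a collinear region occur. The same argument gives terms $\kt^{n_1}\cos l\phi$ with $n_1\equiv l\pmod2$, multiplied by at most two powers of $L_t$. Expanding their coefficients about $z=1$ returns the terms of Eq.~\eqref{eq:monomial} with that value of $n_1$. The limit $u\to0$ is analogous.

\subsection{Collinear limits}

As $t\to0$, parton 1 of type $a=g,q$ emits parton 3 and sends a gluon with momentum fraction $z$ into the hard process. For $a=g$, call the transverse polarisation vectors of these three gluons $e_1$, $e_3$ and $e$, and let $\hat k=\mathbf k_\perp/\kt$. Through one loop the splitting amplitude~\cite{BDKS,KU,CdFR} is proportional to
\begin{multline}\label{eq:split}
(1+r)\left[\frac{(e_1\!\cdot e_3)(e\cdot\hat k)}{z}+\frac{(e_1\!\cdot e)(e_3\!\cdot\hat k)}{1-z}-(e_3\!\cdot e)(e_1\!\cdot\hat k)\right]\\
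+\gamma\,\frac{e\cdot\hat k}{z}\left[e_1\!\cdot e_3-2(e_1\!\cdot\hat k)(e_3\!\cdot\hat k)\right],
\end{multline}
with $\gamma=\as(C_A-n_f)/(12\pi)$. For $a=q$ the one-loop splitting amplitude is a multiple $r$ of the tree-level one. In both cases $r$ is independent of the polarisations and of the colourless final state. Its value will not be needed.

Square Eq.~\eqref{eq:split}, sum over $e_1$ and $e_3$, and multiply by the normalisation $C_Az(1-z)$. By reflection symmetry, the polarisations $e$ parallel and orthogonal to $\hat k$ do not interfere. Write their tree-level weights as $(P_a+\tilde P_a)/2$ and $(P_a-\tilde P_a)/2$. These are the familiar kernels
\begin{equation}
P_g=\frac{2C_A(1-z+z^2)^2}{z(1-z)}\;,\qquad
P_q=C_F\frac{1+(1-z)^2}{z}\;,\qquad
\tilde P_a=2C_a\frac{1-z}{z}\;,
\end{equation}
with $C_g=C_A$ and $C_q=C_F$.

The $\gamma$ term contributes only for $e\parallel\hat k$. If $e_1$ and $e_3$ are both parallel to $\hat k$, the tree amplitude is $1/z+z/(1-z)$ and the $\gamma$ term is $-\gamma/z$. If both are orthogonal to $\hat k$, the two are $1/z$ and $\gamma/z$. The parallel weight therefore gains
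\begin{equation}
E_g=-2\gamma C_Az=-\frac{\as}{6\pi}\,C_A(C_A-n_f)\,z\;,\qquad E_q=0\;.
\end{equation}

We combine these weights with Eq.~\eqref{eq:pol}. With $\Sigma_t=8\pi\as/(-zt)$ and $\rho=2\re r$, the terms of order $1/\kt^2$ are
\begin{align}
B_1&\to\Sigma_t\left[P_aB_0+\tilde P_a\tilde B_0\cos2\phi\right],\label{eq:Bcoll}\\
V_1^c&\to\rho B_1+\Sigma_t\left[P_aV_0^c+\tilde P_a\tilde V_0^c\cos2\phi+E_a(B_0+\tilde B_0\cos2\phi)\right],\label{eq:Vcoll}\\
V_1^d&\to\Sigma_t\left[P_aV_0^d+\tilde P_a\tilde V_0^d\cos2\phi\right].\label{eq:Dcoll}
\end{align}
The first two relations also hold for a single Higgs boson, with $\tilde B_0=\tilde V_0=0$. Hence
\begin{equation}\label{eq:Kcoll}
K_1\to K_0+\rho+E_a/P_a\;.
\end{equation}

The remaining collinear limits lead to $q\bar q\to hh$, which starts at two loops. In them $A$ is regular and $R$ grows at most like $1/\kt$, so $V_1$ has no term of order $1/\kt^2$.

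\subsection{Radiation from the top loop}\label{sec:loop}

Beyond leading power, the extra parton can be emitted from the top loop. As noted in Ref.~\cite{MP}, a shower does not generate such diagrams, and they are not fixed by the $gg\to hh$ amplitude. We now show that the double logarithms of $R$ can nevertheless be found at every power from one-loop information. The first subleading power of massless one-loop amplitudes was analysed in Refs.~\cite{LNS,CES}.

Let $c_1$, $c_2$ and $c_s$ be the coefficients of $1/\epsilon^2$ in $C_1$, $C_2$ and $S$. The coefficient of $L_t/\epsilon$ in Eq.~\eqref{eq:regions} is $-(c_1+c_s)$. By the pole formula~\cite{Catani} it equals $-(\as/2\pi)\,\mathbf T_1\!\cdot\mathbf T_3\,A$, where $\mathbf T_i$ are the colour charges. The same holds for $L_u/\epsilon$ with $1\to2$. Expanding Eq.~\eqref{eq:regions} to order $\epsilon^0$, we find the terms of second degree in the logarithms,
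\begin{equation}\label{eq:dl0}
R\big|_{L^2}=\frac{\as}{4\pi}\left(\mathbf T_1\!\cdot\mathbf T_3\,L_t^2+\mathbf T_2\!\cdot\mathbf T_3\,L_u^2\right)A+c_s\,L_tL_u\;.
\end{equation}
The argument gives the same coefficient of $L_t^2$ in the collinear expansion at fixed $z$.

It remains to find $c_s$. To any fixed order in the soft region, the top loop is a polynomial in the soft loop momentum. We are therefore dealing with ordinary one-loop tensor integrals, which reduce to scalar boxes, triangles and bubbles. Only one of these contains the scaling $(tu)^{-\epsilon}$. It is the one-mass box whose consecutive corners are $1$, $3$, $2$ and $hh$, and its soft region is $2(tu/s)^{-\epsilon}/(\epsilon^2tu)$ at leading order in $\epsilon$. Thus $c_s$ is determined by the four-dimensional quadruple cut of this box~\cite{BCF}.

Take all partons outgoing, with spinors $\lambda_i,\tilde\lambda_i$ and helicities $h_i$. Write $\lambda_3=\alpha\lambda_1+\beta\lambda_2$, so that $\alpha=\langle32\rangle/\langle12\rangle$ and $\beta=\langle13\rangle/\langle12\rangle$. On one solution of the cut, the lines that enter corner 3 carry $\alpha\lambda_1\tilde\lambda_3$ and $\beta\lambda_2\tilde\lambda_3$. These momenta are soft, so we may undo the expansion of the top loop. The gluons that leave it have momenta
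\begin{equation}
\hat p_1=\lambda_1(\tilde\lambda_1+\alpha\tilde\lambda_3)\;,\qquad
\hat p_2=\lambda_2(\tilde\lambda_2+\beta\tilde\lambda_3)\;,
\end{equation}
and helicities $\hat h_i=\pm1$.

Put $j_i=2(h_i-\hat h_i)$. Up to signs, the three-point amplitudes at corners 1, 2 and 3 are
\[
[13]\,\alpha^{j_1-1}\;,\qquad[32]\,\beta^{j_2-1}\;,\qquad\alpha\beta\,\langle12\rangle\;.
\]
They are present only if $j_1,j_2\ge0$ and $j_1+j_2=2-2h_3$. Their product is $tu\,\alpha^{j_1}\beta^{j_2}\langle12\rangle/(\langle13\rangle\langle32\rangle)$. The other solution is the parity conjugate. With the gauge coupling and the colour factor stripped off, the sum of the two is $tu$ times
\begin{equation}\label{eq:box}
A^\Box=\frac{\langle12\rangle}{\langle13\rangle\langle32\rangle}
\sum_{\substack{\hat h_1,\hat h_2=\pm1,\ \ j_1,j_2\ge0\\ j_1+j_2=2-2h_3}}
\alpha^{j_1}\beta^{j_2}\,A_0\big(\hat p_1^{\,\hat h_1},\hat p_2^{\,\hat h_2}\big)
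\;+\;\text{parity-conjugate solution}\;.
\end{equation}
Here $A_0$ are the helicity components of Eq.~\eqref{eq:born}. Terms of this type are known as inverse soft factors~\cite{ACCK,NW}.

At $\langle13\rangle=0$ we have $\beta=0$ and $\hat p_1=p_1+p_3$, and the coefficient of $A_0$ becomes the tree-level splitting amplitude. The same happens at the other three poles. So $A^\Box$ has exactly the collinear singularities of $A$. This property also fixes the convention-dependent signs of the quark terms. The difference $A-A^\Box$ is gauge invariant and has no such singularities. It isolates the radiation that resolves the top loop.

The form factors in Eq.~\eqref{eq:box} are needed at the physical $M$ but at a complex angle. Solving $\hat p_i\cdot p_i=0$ in the Collins--Soper frame gives
\begin{equation}
\cos\hat\theta=\sqrt{1+\kt^2/M^2}\,\cos\theta\pm i\,\frac{\kt}{M}\sin\theta\sin\phi
\end{equation}
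for the two solutions. The real parts of the momentum transfers are then less than $\kt^2/4$, which is below the top threshold for all $\kt$ at which we use $A^\Box$.

In both the $gg$ and $qg$ channels, the colour factor of the box is $C_A/2$ times that of $A$. The box coefficient is $-\frac12tu\,(\as C_A/4\pi)A^\Box$, and Eq.~\eqref{eq:dl0} becomes
\begin{equation}\label{eq:dl}
R\big|_{L^2}=\frac{\as}{4\pi}\left[\left(\mathbf T_1\!\cdot\mathbf T_3\,L_t^2+\mathbf T_2\!\cdot\mathbf T_3\,L_u^2\right)A-C_A\,L_tL_u\,A^\Box\right].
\end{equation}
This holds at every power of $k$ and for any top mass.

There are three simple checks.
\begin{itemize}
\item For three gluons at leading power, $A^\Box=A$ and the bracket is $-\frac12C_A(L_t+L_u)^2A$. This is the double logarithm of the one-loop soft current~\cite{BDKS}, which confirms the normalisation.
\item For a three-gluon contact vertex, $A^\Box=0$. Such a vertex has no one-loop box, and so no $L_tL_u$ term.
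\item For constant $F$ and $G=0$, Eq.~\eqref{eq:box} gives, up to signs and a common factor, $M^4/(\langle12\rangle\langle13\rangle\langle32\rangle)$ for the gluon helicities $(1^+3^+2^+)$ and $\langle12\rangle^3/(\langle13\rangle\langle32\rangle)$ for $(1^-3^+2^-)$. For quarks it gives $\langle12\rangle^2/\langle13\rangle$ and $\langle32\rangle^2/\langle13\rangle$. These are the heavy-top amplitudes~\cite{Schmidt}, and the other helicities follow in the same way. Hence $A^\Box=A$ in that limit.
\end{itemize}

\section{Merging}\label{sec:merging}

\subsection{Merging prescription}

The top mass effects in the zero-jet virtual correction are measured by
\begin{equation}
\delta=V_0^c-K_0B_0\;,\qquad\tilde\delta=\tilde V_0^c-K_0\tilde B_0\;.
\end{equation}
Our one-jet virtual correction is
\begin{equation}\label{eq:main}
\boxed{\;\hat V_1=K_1B_1+V_1^d+w\,(\Delta_{\rm coll}+\Delta_{\rm loop})\;}
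\end{equation}
with
\begin{align}
\Delta_{\rm coll}&=\Sigma\left\{P_a\,\delta+\left[\tilde P_a\,\tilde\delta+E_a\Big(1-\frac{\tilde P_a}{P_a}\Big)\tilde B_0\right]\cos2\phi\right\},\label{eq:Dc}\\
\Delta_{\rm loop}&=\frac{\as C_A}{2\pi}\,L_tL_u\,\re\overline\sum A^*\big(A-A^\Box\big)\;.\label{eq:Dl}
\end{align}
In the $gg$ channel, $a=g$ and $\Sigma=\Sigma_t+\Sigma_u=8\pi\as(1-z)/(z\kt^2)$. In the $qg$ channel, $a=q$ and $\Sigma=\Sigma_t$. In the $q\bar q$ channel both $\Delta$ terms are set to zero. The factor
\begin{equation}
w=\left(1-\frac{\kt^2}{4m_t^2}\right)^2\Theta(2m_t-\kt)
\end{equation}
switches them off for hard jets. Only the property $w=1+\mathcal O(\kt^2)$ matters for the error bounds below. To keep the double logarithms exact at all higher powers as well, one takes instead a smooth $w$ that equals one near $\kt=0$.

No di-Higgs matrix element appears in a denominator, so $\hat V_1$ is quadratic in $\kappa_\lambda$, like the exact result. For $m_t\to\infty$ the quantities $\delta$, $\tilde\delta$, $\tilde B_0$ and $A-A^\Box$ vanish. By Eq.~\eqref{eq:K}, $\hat V_1$ then becomes exact at every $\kt$.

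We separate the samples at $p_\perp^{hh}=Q$. Through order $\as^4$ the merged cross section is
\begin{equation}\label{eq:merged}
\sigma(Q)=\sigma_0(p_\perp^{hh}<Q)+\sigma_1(p_\perp^{hh}>Q)\;.
\end{equation}
The one-jet sample $\sigma_1$ is computed at NLO, with exact Born and real terms and with $\hat V_1$. The zero-jet sample $\sigma_0$ is given by transverse momentum factorisation~\cite{CG,CCFFG}, with the exact one- and two-loop form factors. The three-loop $gg\to hh$ amplitude must still be modelled, for instance at amplitude level as in Ref.~\cite{dFFM}. At this order it contributes only a term independent of $Q$.

In an event generator, $V_1$ enters linearly in the weight of the one-parton configurations. Using Eq.~\eqref{eq:main} changes that weight and leaves the shower untouched.

\subsection{Systematic uncertainties}

We first bound the error $X=V_1-\hat V_1$, from which class $d$ cancels exactly. Consider the $gg$ and $qg$ channels. There $K_1$ is a Taylor series in $t$ and $u$ with logarithmic coefficients, and $A^\Box$ is a Laurent series in the components of $\lambda_3$ and $\tilde\lambda_3$. Every term of $\hat V_1$, and hence of $X$, therefore has an expansion of the form~\eqref{eq:monomial}.

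The leading collinear terms of $X$ cancel. Indeed, Eqs.~\eqref{eq:Bcoll}, \eqref{eq:Vcoll} and~\eqref{eq:Kcoll} give
\begin{equation}
V_1^c-K_1B_1\to\Sigma_t\left\{P_a\,\delta+\left[\tilde P_a\,\tilde\delta+E_a\tilde B_0-\frac{E_a\tilde P_a}{P_a}\tilde B_0\right]\cos2\phi\right\},
\end{equation}
in which $\rho$ and $E_aB_0$ have dropped out. This is the limit of $\Delta_{\rm coll}$. The term $\Delta_{\rm loop}$ does not contribute at this power, because $A-A^\Box$ is not singular. For $u\to0$ the same cancellation occurs in the $gg$ channel, and in the $qg$ channel no term of order $1/\kt^2$ is present. Thus $n_1,n_2\ge-1$ in every term of $X$.

The double logarithms of $X$ also cancel. Eq.~\eqref{eq:dl} applies to a single Higgs boson with $A^\Box=A$. Hence $K_1B_1$ has the same $L_t^2$ and $L_u^2$ terms as $V_1^c$, and its $L_tL_u$ coefficient is $-(\as C_A/2\pi)B_1$. The exact coefficient is $-(\as C_A/2\pi)\re\overline\sum A^*A^\Box$. The difference is supplied by $\Delta_{\rm loop}$. If $w\ne1$, a double logarithm survives only with the extra factor $1-w=\mathcal O(\kt^2)$.

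Finally, the part of $X$ that is even under $\phi\to\phi+\pi$ has even $l$. By Eq.~\eqref{eq:monomial} it has even $n_1$ and $n_2$, which must then be non-negative. We conclude that, in the soft and collinear limits and in their overlap,
\begin{equation}\label{eq:bound}
X(\phi)=\mathcal O(L/\kt)\;,\qquad X(\phi)+X(\phi+\pi)=\mathcal O(L)\;.
\end{equation}

These bounds hold in the $q\bar q$ channel too. There is no term of order $1/\kt^2$, and $L_t^2$ and $L_u^2$ cancel by Eq.~\eqref{eq:dl0}. The amplitude $A$ is analytic and gauge invariant, so it vanishes linearly with $k$. So does the quadruple cut, which has $\{j_1,j_2\}=\{1,3\}$. Terms with $L_tL_u$ therefore vanish quadratically in the soft limit and respect Eq.~\eqref{eq:bound}. The one term of $K_1$ that is not of the form~\eqref{eq:monomial} is proportional to $s(t+u)/(t^2+u^2)$, and its product with $B_1=\mathcal O(t^2+u^2)$ is bounded.

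We insert Eq.~\eqref{eq:bound} into Eq.~\eqref{eq:ps}. The rapidity integral supplies one more logarithm. For any bounded observable, the region $\kt<Q$ then contributes an error $\mathcal O(Q\ln^2Q)$. Suppose that the observable is even under $\phi\to\phi+\pi$, or differs from such an observable by $\mathcal O(\kt)$. The odd part of $X$ then drops out or gains a power of $\kt$, and
\begin{equation}\label{eq:Qnew}
\hat\sigma(Q)-\sigma_{\rm exact}(Q)=\text{constant}+\mathcal O(\as^4\,Q^2\ln^2Q)\;.
\end{equation}
Here $\sigma_{\rm exact}(Q)$ is Eq.~\eqref{eq:merged} with all amplitudes exact. The constant comes from hard jets and from the three-loop term. In particular, $\hat\sigma(Q)$ has a limit as $Q\to0$.

We now carry out the same analysis for the FT approximation. By Eq.~\eqref{eq:K}, $V_1^{\FT}=B_1(K_1+V_1^{d,\infty}/B_1^\infty)$. Since $\tilde B_0^\infty=0$, Eqs.~\eqref{eq:Bcoll}, \eqref{eq:Dcoll} and~\eqref{eq:Kcoll} give
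\begin{equation}
V_1^{\FT}\to\Sigma_t\left[P_aB_0+\tilde P_a\tilde B_0\cos2\phi\right]
\left[\frac{V_0^\infty}{B_0^\infty}+\rho+\frac{E_a}{P_a}+\xi\,\frac{\tilde P_a}{P_a}\cos2\phi\right],
\qquad\xi=\frac{2G'_{d,\infty}}{f}\;.
\end{equation}
Both brackets depend on the azimuth. Their product contains $\cos^22\phi$, which is absent from the true limit and does not average to zero. With $V_0^{\FT}=B_0V_0^\infty/B_0^\infty$, the azimuthal average of the error is
\begin{equation}\label{eq:FTerr}
\big\langle V_1^{\FT}-V_1\big\rangle_\phi\to\Sigma_t\left[P_a\,(V_0^{\FT}-V_0)+\Pi_a\,\xi\tilde B_0\right],
\end{equation}
where $\Pi_a=\tilde P_a^2/(2P_a)$, that is,
\begin{equation}
\Pi_g=\frac{C_A(1-z)^3}{z\,(1-z+z^2)^2}\;,\qquad
\Pi_q=\frac{2C_F(1-z)^2}{z\,[1+(1-z)^2]}\;.
\end{equation}
This completes the derivation of Eq.~\eqref{eq:summary}.

The dependence on $Q$ caused by the first term in Eq.~\eqref{eq:FTerr} can be removed by using $V_0^{\FT}$ instead of $V_0$ in the $\mathcal O(\as^4)$ part of $\sigma_0$. This works because $V_0$ multiplies the first-order factor there, whose $Q$ derivative is governed by $P_a$. Refs.~\cite{Grazzini,Geneva} make this choice, and so give up the known top mass dependence of those terms.

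The second term cannot be removed by any change of the hard function, because $\Pi_a$ is not a multiple of $P_a$. Inserting it in Eq.~\eqref{eq:ps}, with $dy=dz/[z(1-z)]$, we obtain for $Q\to0$
\begin{equation}\label{eq:log}
\frac{d\sigma^{\FT}}{d\Phi_0\,d\ln Q^2}\to-\frac{\as}{2\pi}\,\xi\tilde B_0
\left[f_g(x_2)\sum_{a=g,q,\bar q}\int_{x_1}^1\frac{dz}{z}\,\Pi_a(z)\,f_a\Big(\frac{x_1}{z}\Big)+(1\leftrightarrow2)\right],
\end{equation}
where $x_{1,2}$ are the Born momentum fractions. The coefficient does not vanish. The kernels $\Pi_a$ are positive, and Eqs.~\eqref{eq:lme} and~\eqref{eq:dt} give
\begin{equation}
\xi\tilde B_0=\mathcal N\,\frac{11\as}{90\pi}\,\frac{p_T^4\,(M^2-2m_h^2)}{m_t^2\,t_0u_0}+\mathcal O(m_t^{-4})\;,
\end{equation}
whose leading term is positive for all $p_T>0$. At fixed order, the NNLO distribution defined with Eq.~\eqref{eq:FT} therefore diverges logarithmically as the merging or slicing scale is removed. We are not aware of an earlier statement of this fact. We do not claim that the logarithm is numerically large, and the stability observed over a finite range of cuts in Ref.~\cite{Grazzini} indicates that it is not.

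\section{Phenomenological implications}\label{sec:pheno}

We turn to the two cuts studied in Ref.~\cite{MP}. The efficiency of the cut $p_\perp^{hh}<p_c$ is
\[
\varepsilon(p_c)=1-\frac{\sigma(p_\perp^{hh}>p_c)}{\sigma}\;.
\]
When it is expanded through order $\as^2$, the denominator is needed only at NLO. The three-loop amplitude does not enter, and $V_1$ is the only ingredient that is not exact.

In the soft limit Eq.~\eqref{eq:FTerr} becomes $16\pi\as C_A(V_0^{\FT}-V_0)/\kt^2$, over a rapidity interval of length $\ln(M^2/\kt^2)$. Integrating this, and using Eq.~\eqref{eq:bound} for $\hat V_1$, we find the errors of the two approximations at this order:
\begin{align}
\varepsilon^{\FT}-\varepsilon&=-\frac{\as C_A}{2\pi\,\sigma_{\rm LO}}\int d\Phi_0\,f_gf_g\,(V_0^{\FT}-V_0)\ln^2\frac{M^2}{p_c^2}+\mathcal O(\as^2\ln p_c)\;,\label{eq:effFT}\\
\hat\varepsilon-\varepsilon&=\text{constant}+\mathcal O(\as^2\,p_c^2\ln^2p_c)\;.
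\end{align}
The first error grows as the cut is tightened, while the second tends to a constant of order $\as^2$. That constant cancels in the fraction of events between two low values of $p_\perp^{hh}$, so this fraction has its exact top mass dependence up to a quadratic power correction.

Published results indicate the size of the term that has been removed. The integral of $V_0^{\FT}-V_0$ is the difference between the approximate and the exact NLO cross sections. At 14~TeV these are 34.25~fb and 32.88~fb, and at 100~TeV they are 1220~fb and 1147~fb~\cite{Grazzini}. It is this discrepancy, of 4\% and 6\% of the NLO rate, that multiplies the double logarithm in Eq.~\eqref{eq:effFT}.

Transverse momentum factorisation also determines the leading power of the $p_\perp^{hh}$ spectrum, but only after integration over the radiation. Eq.~\eqref{eq:main} is local in the one-jet phase space, so it applies to arbitrary cuts. This matters for $\Delta R(h,h)$. A small recoil changes the azimuthal separation of the Higgs bosons by $\pi-\Delta\phi_{hh}\simeq\kt|\sin\phi|/p_T$, so a cut near $\Delta R=\pi$ is sensitive to the $\cos2\phi$ terms. By the first bound in Eq.~\eqref{eq:bound}, $\hat V_1$ has these terms exactly at leading power. They involve the two-loop quantity $\tilde V_0$, whose top mass dependence does not enter Eq.~\eqref{eq:FT} at all.

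\section{Conclusions}\label{sec:concl}

We have derived a virtual correction, Eq.~\eqref{eq:main}, for merging Higgs boson pair production to one jet at NLO. Its top mass dependence is exact in all soft and collinear limits, including spin correlations. After azimuthal symmetrisation, its error is smaller by two powers of the jet transverse momentum than that of the approximation in current NNLO calculations. We have also determined the double logarithms of the two-loop $gg\to hhg$ and $qg\to hhq$ amplitudes at every power, Eq.~\eqref{eq:dl}. The usual rescaling leaves a logarithm of the merging scale, Eq.~\eqref{eq:log}, and the new formula removes it.

The formula is not the full two-loop amplitude. For jets with $\kt\gtrsim m_t$ it is constrained only by the heavy-top limit, as is the FT approximation, and the inclusive NNLO rate still requires a model of the three-loop term. We have not implemented the formula in an event generator and report no simulation. An implementation needs only one-loop amplitudes and the existing two-loop $gg\to hh$ form factors.

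\begin{thebibliography}{99}
\bibitem{MP} P.~Maierh\"ofer and A.~Papaefstathiou, \emph{Higgs Boson pair production merged to one jet}, arXiv:1401.0007.
\bibitem{LYZ} Q.~Li, Q.-S.~Yan and X.~Zhao, arXiv:1312.3830.
\bibitem{Borowka} S.~Borowka et al., arXiv:1604.06447 and arXiv:1608.04798.
\bibitem{Baglio} J.~Baglio et al., arXiv:1811.05692.
\bibitem{FP} G.~Ferrera and J.~Pires, arXiv:1609.01691.
\bibitem{Heinrich} G.~Heinrich, S.~P.~Jones, M.~Kerner, G.~Luisoni and E.~Vryonidou, arXiv:1703.09252.
\bibitem{JK} S.~Jones and S.~Kuttimalai, arXiv:1711.03319.
\bibitem{Geneva} S.~Alioli, G.~Marinelli and D.~Napoletano, arXiv:2507.08558.
\bibitem{Minnlo} F.~Garosi, M.~Wiesemann and G.~Zanderighi, arXiv:2606.05300.
\bibitem{Grazzini} M.~Grazzini, G.~Heinrich, S.~Jones, S.~Kallweit, M.~Kerner, J.~M.~Lindert and J.~Mazzitelli, arXiv:1803.02463.
\bibitem{N3LO} X.~Chen, Y.~Dai, H.~T.~Li, S.-Y.~Li, H.-S.~Shao and J.~Wang, arXiv:2601.19990.
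\bibitem{Review} Ajjath A~H et al., arXiv:2609.04868.
\bibitem{Venkata} A.~Venkata, arXiv:2611.24916.
\bibitem{DHMS} J.~Davies, F.~Herren, G.~Mishima and M.~Steinhauser, arXiv:2110.03697.
\bibitem{MVZ} F.~Maltoni, E.~Vryonidou and M.~Zaro, arXiv:1408.6542.
\bibitem{Catani} S.~Catani, hep-ph/9802439.
\bibitem{BDKS} Z.~Bern, V.~Del Duca, W.~B.~Kilgore and C.~R.~Schmidt, hep-ph/9903516.
\bibitem{KU} D.~A.~Kosower and P.~Uwer, hep-ph/9903515.
\bibitem{CdFR} S.~Catani, D.~de Florian and G.~Rodrigo, arXiv:1112.4405.
\bibitem{BS} M.~Beneke and V.~A.~Smirnov, hep-ph/9711391.
\bibitem{BCF} R.~Britto, F.~Cachazo and B.~Feng, hep-th/0412103.
\bibitem{ttH} S.~Catani, S.~Devoto, M.~Grazzini, S.~Kallweit, J.~Mazzitelli and C.~Savoini, arXiv:2210.07846.
\bibitem{dFM} D.~de Florian and J.~Mazzitelli, arXiv:1807.03704.
\bibitem{DelDuca} V.~Del Duca, E.~Laenen, L.~Magnea, L.~Vernazza and C.~D.~White, arXiv:1706.04018.
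\bibitem{ggxy} J.~Davies, K.~Sch\"onwald, M.~Steinhauser and D.~Stremmer, arXiv:2506.04323.
\bibitem{GvdB} E.~W.~N.~Glover and J.~J.~van der Bij, Nucl.\ Phys.\ B \textbf{309} (1988) 282.
\bibitem{DGG} G.~Degrassi, P.~P.~Giardino and R.~Gr\"ober, arXiv:1603.00385.
\bibitem{DDS} S.~Dawson, S.~Dittmaier and M.~Spira, hep-ph/9805244.
\bibitem{CS} J.~C.~Collins and D.~E.~Soper, Phys.\ Rev.\ D \textbf{16} (1977) 2219.
\bibitem{CDE} J.~M.~Campbell, G.~De Laurentis and R.~K.~Ellis, arXiv:2408.12686.
\bibitem{Schmidt} C.~R.~Schmidt, hep-ph/9707448.
\bibitem{LNS} A.~J.~Larkoski, D.~Neill and I.~W.~Stewart, arXiv:1412.3108.
\bibitem{CES} M.~Czakon, F.~Eschment and T.~Schellenberger, arXiv:2307.02286.
\bibitem{ACCK} N.~Arkani-Hamed, F.~Cachazo, C.~Cheung and J.~Kaplan, arXiv:0907.5418.
\bibitem{NW} D.~Nandan and C.~Wen, arXiv:1204.4841.
\bibitem{CG} S.~Catani and M.~Grazzini, hep-ph/0703012 and arXiv:1011.3918.
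\bibitem{CCFFG} S.~Catani, L.~Cieri, D.~de Florian, G.~Ferrera and M.~Grazzini, arXiv:1311.1654.
\bibitem{dFFM} D.~de Florian, I.~Fabre and J.~Mazzitelli, arXiv:1704.05700.
\end{thebibliography}

\end{document}
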